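\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\tS}{\widetilde S}
\newcommand{\tA}{\widetilde A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\oN}{\overline N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[On Evseev's conjecture]{On Evseev's conjecture for alternating groups
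and double covers of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evseev's refinement of the Alperin--McKay conjecture asks that corresponding
characters be congruent, up to sign, modulo characters induced from subgroups
attached to intersections of defect groups. Evseev proved it for the symmetric
groups. We prove its strong form, at every odd prime, for all blocks of the
alternating groups and of the double covers of the symmetric and alternating
groups. We also show that, for these groups, the induced characters in question
are described by a vanishing condition.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a finite group $G$ and a $p$-block $B$ of $G$ with defect
group $D$. Put $N=N_G(D)$, and denote by $b$ the Brauer correspondent of $B$ in
$N$. According to the Alperin--McKay conjecture, the sets $\Irr_0(B)$ and
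$\Irr_0(b)$ of characters of height zero have the same size.

Evseev \cite{Ev13} proposed a refinement which says how corresponding
characters should be related. Let $\cS$ be the set of subgroups of $D$ which lie
in $D^g$ for some $g\in G\setminus N$. For $D\leq H\leq N$, let $\cI(H)$ be the
group of virtual characters generated by the $\Ind_K^H\theta$, where $\theta$ is
a character of a subgroup $K$ such that $K\cap D$ is a Sylow $p$-subgroup of $K$
and belongs to $\cS$. Write $\pr_b$ for the projection onto $b$. Evseev's
property (IRC-Bl) asks for a bijection $\Omega:\Irr_0(B)\to\Irr_0(b)$ and signs
$\epsilon_\chi$ such that
\begin{equation}\label{eq:IRC}
\pr_b\Res^G_N\chi\equiv\epsilon_\chi\,\Omega(\chi)\pmod{\cI(N)}
\qquad\text{for all }\chi\in\Irr_0(B).
\end{equation}
He conjectured this for abelian $D$. For arbitrary $D$ he conjectured a weaker
congruence, in which the characters of positive height are added to the modulus.
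The refinement implies the Isaacs--Navarro congruences between character degrees
\cite{IN}.

For the symmetric groups, Evseev established \eqref{eq:IRC} in \cite{Ev17}. For
the alternating groups and the double covers at odd primes, the Alperin--McKay
equality is known by work of Olsson and Michler--Olsson \cite{Ol,MiO}, and the
congruences between degrees by work of Fong, Nath and Gramain (see \cite{Gr}).
Livesey \cite{Li} constructed perfect isometries when $D$ is abelian. Brunat and
Nath obtained Galois-equivariant bijections for the alternating groups
\cite{BN21} and, recently, bijections preserving $p$-rationality for the double
covers \cite{BN26}. To our knowledge, Evseev's conjecture has remained open for
these groups, even in its weak form.

\medskip
Our purpose is to settle it at odd primes. We write $\tS_n$ for either double
cover of $S_n$, and $\tA_n$ for the preimage of $A_n$.

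\begin{theorem}\label{thm:main}
Let $p$ be odd, let $G$ be one of $S_n$, $A_n$, $\tS_n$, $\tA_n$, and let $B$ be
any $p$-block of $G$.
\begin{enumerate}
\item[(i)] There are a bijection $\Omega:\Irr_0(B)\to\Irr_0(b)$ and signs
$\epsilon_\chi$ satisfying \eqref{eq:IRC}.
\item[(ii)] If $\chi\in\Irr(B)$ has positive height, then
$\pr_b\Res^G_N\chi\in\cI(N)$. Every character of positive height in $b$ lies in
$\cI(N)$.
\end{enumerate}
Both statements remain true when $\pr_b$ is replaced by the projection onto the
sum of all blocks of $N$ with defect group $D$.
\end{theorem}

The group $D$ need not be abelian. For $S_n$ we obtain a new proof of Evseev's
theorem at odd primes. We prove nothing for $p=2$.

The proof has two parts. The first turns \eqref{eq:IRC} into a statement about
character values.

\begin{theorem}\label{thm:crit}
In the setting of Theorem~\ref{thm:main}, a virtual character of $N$ belongs to
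$\cI(N)$ if and only if it vanishes at every element whose $p$-part lies in no
member of $\cS$.
\end{theorem}

Such a criterion does not hold for an arbitrary family of subgroups. For
instance, $C_p\times C_p$ is the union of its proper subgroups, but its trivial
character is not an integral combination of characters induced from them. The
closest earlier statement is the induction theorem for wreath products
$L\wr S_w$ in \cite{Ev17}. Ours concerns the normalizer itself, and applies
equally to its covers and to their subgroups of index two.

The second part is a comparison of values, and here we use the idea of
\cite{BN26}. Global and local characters are labelled by the same data, one
$p$-adic level at a time. At level $\beta$ there is a single self-associate
elementary character. It alone controls the difference between associate
characters, and the contributions of the levels multiply through Humphreys
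products. Brunat and Nath deduce that a partition $\kappa$ attached to this
character contributes the Galois sign $(-1)^{\beta\ell(\kappa)}$. We follow the
same path with traces in place of signs. The partition $\kappa$ then contributes
a product of $\beta\ell(\kappa)$ Gauss sums, which is exactly the factor needed
to recover the values found by Frobenius and Schur. When $D$ is a Sylow subgroup,
the $p$-elements that we use are picky in the sense of \cite{Mo}. For $S_n$,
character values at picky elements were compared by Mart\'inez Madrid \cite{MM}.
We need values on whole $p$-sections, with one sign for each character.

\medskip
Section~\ref{sec:global} sets up normalized traces and computes the global
values. Section~\ref{sec:local} describes the normalizer and computes the local
values. Theorem~\ref{thm:crit} is proved in Section~\ref{sec:induced}. In
Section~\ref{sec:proof} we assemble the levels and deduce
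Theorem~\ref{thm:main}.

\section{Labels and global character values}\label{sec:global}

From now on $p$ is odd. Our references are \cite{JK,HH,Ol} for partitions, bar
partitions and characters, and \cite[Chapters 12 and 13]{Kl} for superalgebras.
Let $\pi:\tS_n\to S_n$ be the projection, $\langle z\rangle$ its kernel and
$\varepsilon$ the sign character. For $H\leq S_n$ put
$\widetilde H=\pi^{-1}(H)$. We write $\tilde h$ for a lift of $h$, and $\ell(h)$
for the number of cycles of $h$, fixed points included. We identify the
$p$-subgroups of $\tS_n$ with their images.

\subsection{Association and difference characters}

We treat two cases in parallel. In the \emph{ordinary case}, a \emph{label} of
$H\leq S_n$ is an irreducible character of $H$, and $\tilde h$ is to be read as
$h$. In the \emph{spin case}, a label of $H$ is an
$\langle\varepsilon\rangle$-orbit of irreducible characters of $\widetilde H$ on
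which $z$ acts as $-1$. For a label $\psi$, let $\chi_\psi$ be the character, or
the sum of the orbit. Put $\tau_\psi=1$ if $\psi$ is an orbit of size two, and
$\tau_\psi=0$ otherwise.

The \emph{difference character} $\Delta_\psi$ is defined up to sign as follows.
\begin{itemize}
\item Suppose that $\psi$ is one character fixed by $\varepsilon$, afforded by
$\rho$. Choose an associator $J$, so that $J^2=1$ and
$J\rho J^{-1}=\varepsilon\rho$, and put $\Delta_\psi(x)=\tr(J\rho(x))$. This
function vanishes on odd elements. If $H\not\leq A_n$, the constituents of
$\chi_\psi$ on the even subgroup are $\frac12(\chi_\psi\pm\Delta_\psi)$.
\item If $\tau_\psi=1$, then $\Delta_\psi$ is the difference of the two
characters in $\psi$.
\item If $\psi$ is an ordinary character not fixed by $\varepsilon$, then
$\Delta_\psi=0$.
\end{itemize}
For $h\in H$ we set
\[
Y_\psi(h)=2^{-\tau_\psi/2}\,|\Delta_\psi(\tilde h)|.
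\]

The labels of $S_n$ are indexed by the partitions $\lambda$ of $n$ in the
ordinary case. In the spin case they are indexed by the bar partitions, and
$\tau_\lambda\equiv n-\ell(\lambda)\pmod 2$. Put $\lambda^\dagger=\lambda$ in the
spin case. In the ordinary case, if $\lambda$ equals its conjugate $\lambda'$,
let $\lambda^\dagger$ be the partition formed by its diagonal hook lengths.
Whenever $\lambda^\dagger$ is defined, the formulas of Frobenius and Schur give
\begin{equation}\label{eq:FS}
Y_\lambda(h)=
\begin{cases}
\bigl(\prod_i\lambda^\dagger_i\bigr)^{1/2}
 &\text{if $h$ has cycle type $\lambda^\dagger$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Normalized traces}

In the ordinary case put $X_\psi=\chi_\psi$. In the spin case we use a
normalization which removes the choice of lifts.

Let $\Cl_n$ be the Clifford superalgebra on anticommuting odd generators
$c_1,\dots,c_n$ of square $1$. A graded simple complex superalgebra $\cA$ is
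either $\End(U)$ for a superspace $U$ (type $0$), or $M_a(\C)\otimes\Cl_1$ (type
$1$). In type $0$, let $\tr$ and $\str$ be the trace and the supertrace on $U$.
In type $1$, put
\[
\tr(x\otimes1+y\otimes c_1)=\sqrt2\,\tr x,\qquad
\str(x\otimes1+y\otimes c_1)=\sqrt2\,\tr y .
\]
The form $\str$ is defined up to sign. The graded tensor product of two graded
simple superalgebras is graded simple, the types add modulo $2$, and for
homogeneous $x,y$ we have
\begin{equation}\label{eq:product}
\tr(x\otimes y)=\tr(x)\tr(y),\qquad |\str(x\otimes y)|=|\str(x)\str(y)|.
\end{equation}
This is the rule for Humphreys products.

The spin labels $\psi$ of $H$ correspond to the graded simple factors of
$\cT_H=\C\widetilde H/(1+z)$. The factor attached to $\psi$ has type $\tau_\psi$,
and on it $\tr=2^{-\tau_\psi/2}\chi_\psi$ and
$\str=\pm2^{-\tau_\psi/2}\Delta_\psi$. Let $\cY_H=\Cl_n\rtimes H$, with $H$ in
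even degree. The Sergeev isomorphism $\cY_H\simeq\cT_H\otimes\Cl_n$ is the
identity on $\Cl_n$ and sends $h$ to $\tilde h\otimes\omega(\tilde h)$. Here
$\omega(\tilde h)$ is, up to a scalar of modulus $1$, the product of the elements
$(c_i-c_j)/\sqrt2$ along a shortest factorization of $h$ into transpositions
$(i\ j)$. Thus $\psi$ determines a graded simple factor $\cA_\psi$ of $\cY_H$, of
type $\tau_\psi+n$. We define
\[
X_\psi(h)=\tr_{\cA_\psi}(h)\qquad(h\in H).
\]
Let $c_h$ be a product of generators $c_i$, one from each cycle of $h$. The
coefficient of $c_1\cdots c_n$ in $\omega(\tilde h)c_h$ has modulus
$2^{(\ell(h)-n)/2}$. The constant term of $\omega(\tilde h)$ has the same modulus
if all cycles of $h$ have odd length, and is zero otherwise. By
\eqref{eq:product},
\begin{equation}\label{eq:dict}
X_\psi(h)=a(\tilde h)\,2^{-\tau_\psi/2}\chi_\psi(\tilde h),\qquad
Y_\psi(h)=2^{-\ell(h)/2}\,|\str_{\cA_\psi}(hc_h)|,
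\end{equation}
where $a(\tilde h)$ depends on neither $H$ nor $\psi$. It has modulus
$2^{\ell(h)/2}$ if all cycles of $h$ have odd length, and is zero otherwise.

In both cases, the labels of a product $H_1\times H_2\leq S_{n_1}\times S_{n_2}$
are the pairs of labels, and $X$ and $Y$ are multiplicative. In the spin case
this follows from $\cY_{H_1\times H_2}=\cY_{H_1}\otimes\cY_{H_2}$. In the
ordinary case one takes the tensor product of the associators.

For $H=S_n$ in the spin case, $\cA_\lambda$ has type $\ell(\lambda)$ modulo $2$.
By Sergeev's formula \cite{Se}, the $X_\lambda(\nu)$ are given by
$2^{-\ell(\lambda)/2}Q_\lambda=\sum_\nu z_\nu^{-1}X_\lambda(\nu)p_\nu$, where
$Q_\lambda$ is Schur's $Q$-function. Morris's recursion therefore reads, for odd
$l$,
\begin{equation}\label{eq:Morris}
X_\lambda((l)\cup\nu)=\sum_{\mathsf b}(-1)^{L(\mathsf b)}\,m(\mathsf b)\,
X_{\lambda\setminus\mathsf b}(\nu).
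\end{equation}
The sum runs over the $l$-bars $\mathsf b$ of $\lambda$, and $L(\mathsf b)$ is
the leg length. The factor $m(\mathsf b)$ is $\sqrt2$ if $\mathsf b$ is a part of
$\lambda$, and $2$ otherwise.

\subsection{Cores and quotients}

Let $q=p^k$ with $k\geq1$, and put $e=(q-1)/2$. In the spin case, the words core,
quotient and weight refer to their bar versions. A label $\lambda$ of $S_n$ is
determined by its $q$-core $\lambda^-$ and its $q$-quotient $\bk$, and every such
pair of the right total size occurs. In the ordinary case
$\bk=(\kappa^j)_{-e\leq j\leq e}$, indexed so that $\lambda'$ has quotient
$\bk'=((\kappa^{-j})')_j$. In the spin case $\bk=(\kappa^j)_{0\leq j\leq e}$,
where $\kappa^0$ is a bar partition and the other entries are partitions, and
\begin{equation}\label{eq:length}
\ell(\lambda)\equiv\ell(\lambda^-)+\ell(\kappa^0)\pmod2 .
\end{equation}
Let $\cQ_m$ be the set of these tuples with total size $m$. We call $\bk$
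\emph{central} if $\kappa^j=\emptyset$ for all $j\neq0$.

For $\bk\in\cQ_m$ and $\mu\vdash m$, define
\[
Z_\bk(\mu)=
\begin{cases}
\sum\prod_j\chi_{\kappa^j}(\mu^j)&\text{in the ordinary case,}\\[2pt]
\sum X_{\kappa^0}(\mu^0)\prod_{j\geq1}2^{\ell(\mu^j)}\chi_{\kappa^j}(\mu^j)
&\text{in the spin case.}
\end{cases}
\]
Here the $\chi_{\kappa^j}$ are ordinary characters. The sums run over the ways of
distributing the parts of $\mu$, regarded as distinct objects, among partitions
$\mu^j$ with $|\mu^j|=|\kappa^j|$. In the spin case we put $Z_\bk(\mu)=0$ if
$\mu$ has an even part. In both cases, set
\[
W_\bk(\mu)=
\begin{cases}
q^{\ell(\mu)/2}\,Y_{\kappa^0}(\mu)&\text{if $\bk$ is central,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:global}
Let $\lambda$ be a label of $S_n$ with $q$-weight at most $m$. Let $\mu\vdash m$
and $\nu\vdash n-qm$, where no part of $\nu$ is divisible by $q$. If the weight
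is less than $m$, then $X_\lambda$ and $Y_\lambda$ vanish at $q\mu\cup\nu$. If it
equals $m$, then
\[
X_\lambda(q\mu\cup\nu)=\delta_\lambda\,Z_\bk(\mu)\,X_{\lambda^-}(\nu),\qquad
Y_\lambda(q\mu\cup\nu)=W_\bk(\mu)\,Y_{\lambda^-}(\nu),
\]
where the sign $\delta_\lambda$ is independent of $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
The statement on $X$ is classical. In the spin case we may assume that all parts
of $\mu$ are odd. Removing a $ql$-hook or $ql$-bar $\mathsf b$ from $\lambda$
amounts to removing an $l$-hook or $l$-bar $\mathsf b'$ from one entry of $\bk$,
the core being unchanged. By Morris and Olsson \cite{MoO}, there are signs
$\delta_\lambda$, equal to $1$ on cores, such that
\[
(-1)^{L(\mathsf b)}=\delta_\lambda\,\delta_{\lambda\setminus\mathsf b}\,
(-1)^{L(\mathsf b')}.
\]
In the spin case, $\mathsf b$ is a part of $\lambda$ exactly when $\mathsf b'$ is
a part of $\kappa^0$. Remove the parts of $q\mu$ one after another, using the
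Murnaghan--Nakayama rule or \eqref{eq:Morris}. If the weight is less than $m$, no
term survives. Otherwise the signs $\delta$ telescope, and the same rules applied
to the entries of $\bk$ give $Z_\bk(\mu)$.

We turn to $Y$. In the ordinary case, $\lambda=\lambda'$ if and only if
$\lambda^-$ and $\bk$ are self-conjugate, and otherwise both sides vanish. So
assume that $\lambda^\dagger$ is defined. On the abacus, the parts of
$\lambda^\dagger$ divisible by $q$ are those of $q(\kappa^0)^\dagger$. Hence
$\lambda^\dagger=q\mu\cup\nu$ forces $|\kappa^0|=m$, so that the weight is $m$
and $\bk$ is central. For central $\bk$ we have
$\lambda^\dagger=q(\kappa^0)^\dagger\cup(\lambda^-)^\dagger$. The assertion now
follows from \eqref{eq:FS}.
\end{proof}

\subsection{Heights}

Let $\lambda$ have $p$-weight $w>0$, and write
\begin{equation}\label{eq:padic}
pw=\sum_{\beta\geq1}n_\beta p^\beta,\qquad 0\leq n_\beta<p .
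\end{equation}
The block containing $\lambda$ has defect $\nu_p((pw)!)$. Labels of $p$-weight
zero have height zero.

\begin{lemma}\label{lem:height}
Let $k$ be maximal with $n_k\neq0$, and put $q=p^k$ and $m=n_k$. The $q$-weight
of $\lambda$ is at most $m$. The label $\lambda$ has height zero if and only if
its $q$-weight is $m$ and its $q$-core has height zero.
\end{lemma}

\begin{proof}
Let $w_\beta(\lambda)$ be the $p^\beta$-weight, which is the number of hooks or
bars of length divisible by $p^\beta$. Removing a hook or bar of length $p^\beta$
preserves the $p$-core, so $w_\beta(\lambda)\leq\lfloor w/p^{\beta-1}\rfloor$.
These bounds add up to $\nu_p((pw)!)$. By the hook and bar formulas, the degree
has $p$-adic valuation $\nu_p(n!)-\sum_\beta w_\beta(\lambda)$. So the height is
zero exactly when all the bounds are attained. It remains to note that
$w_\beta(\lambda)=w_\beta(\lambda^-)+p^{k-\beta}w_k(\lambda)$ for $\beta\leq k$.
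\end{proof}

\section{Local characters}\label{sec:local}

\subsection{The normalizer of a defect group}\label{subsec:normalizer}

Let $n=r+pw$, with $pw$ written as in \eqref{eq:padic}. Let $P_\beta$ be the
group of permutations of $\F_p^\beta$ of the form
\[
(x_h)_{1\leq h\leq\beta}\longmapsto
\bigl(x_h+f_h(x_{h+1},\dots,x_\beta)\bigr)_{1\leq h\leq\beta},
\]
where the $f_h$ are arbitrary functions. This is a Sylow $p$-subgroup of
$S_{p^\beta}$. Its normalizer is $L_\beta=P_\beta\rtimes\Theta_\beta$, where
$\Theta_\beta=(\F_p^\times)^\beta$ acts by diagonal matrices. Summing each $f_h$
over all its arguments identifies $P_\beta/P_\beta'$ with $\F_p^\beta$. An
element of $P_\beta$ is a $p^\beta$-cycle if and only if all $\beta$ sums are
nonzero.

Let $D=\prod_\beta P_\beta^{n_\beta}\leq S_n$, and identify each orbit of $D$ of
length $p^\beta>1$ with $\F_p^\beta$. Then
\[
\oN=N_{S_n}(D)=S_r\times\prod_\beta L_\beta\wr S_{n_\beta}=D\rtimes\overline E,
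\qquad
\overline E=S_r\times\prod_\beta\Theta_\beta\wr S_{n_\beta}.
\]
A generator of any factor $\F_p^\times$ of $\Theta_\beta$ is an odd permutation.

We use the following facts from \cite{JK,Ca,MiO,Ol}. A block of $S_n$, or a spin
block of $\tS_n$, of positive defect consists of the characters with a given
$p$-core $\gamma$. If $|\gamma|=r$, it has defect group $D$. Its Brauer
correspondent consists of the characters of the normalizer which lie over the
label $\gamma$ of $S_r$. Among these, the characters of height zero are those
trivial on $D'$. The block covers a unique block of the even subgroup, again with
defect group $D$. Its Brauer correspondent covers only the Brauer correspondent
of that block. Since $p$ is odd, heights are preserved on passing to the even
subgroups.

\subsection{Generic elements}

The group $V=D/D'$ is a direct sum of lines $V_{(O,h)}$, where $O$ is an orbit of
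length $p^\beta>1$ and $1\leq h\leq\beta$. We say that we are in the
\emph{exceptional case} if $p=3$, $r=0$ and $n_1>0$. We write
\[
V=V_0\oplus\bigoplus_{i\in I}V_i
\]
according to the following conventions.
\begin{itemize}
\item Outside the exceptional case, $I$ is the set of all pairs $(O,h)$, and
$V_0=0$.
\item In the exceptional case with $n_1=1$, the pair belonging to the orbit of
length $3$ is left out of $I$, and its line is $V_0$.
\item In the exceptional case with $n_1=2$, the two pairs belonging to orbits of
length $3$ are merged into one index $i$, with $\dim V_i=2$, and $V_0=0$.
\end{itemize}
The group $\oN$ stabilizes $V_0$ and permutes the $V_i$. We call $u\in D$
\emph{generic} if its component in $V_i$ is nonzero for every $i\in I$. Outside
the exceptional case, this means that $u$ is transitive on each orbit of $D$. Let
$\Sigma$ be the set of elements of $\oN$ whose $p$-part is a generic element of
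$D$.

\begin{lemma}\label{lem:generic}
A generic element lies in no $S_n$-conjugate of $D$ other than $D$. In
particular, any element of $S_n$ which conjugates an element of $\Sigma$ into
$\Sigma$ belongs to $\oN$.
\end{lemma}

\begin{proof}
We first show that a $p^\beta$-cycle $u$ lies in a unique Sylow $p$-subgroup $P$
of $S_{p^\beta}$. Since $Z(P)\leq C_{S_{p^\beta}}(u)=\langle u\rangle$, the group
$P$ centralizes $u^{p^{\beta-1}}$. So $P$ is a Sylow subgroup of the centralizer
$C_p\wr S_{p^{\beta-1}}$ of this element. It contains the base group, and its
image in $S_{p^{\beta-1}}$ is determined by induction.

Now let $u$ be generic and $u\in D^g$. Outside the exceptional case, $u$ moves as
many points as $D^g$, and the number of its nontrivial cycles is the number of
nontrivial orbits of $D^g$. So these cycles are the orbits, and $D^g=D$ by the
first paragraph. In the exceptional case the same count applies to the cycles and
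orbits of length at least $9$. On the remaining $3n_1$ points, we use that $S_3$
has one Sylow $3$-subgroup, and that a nontrivial $3$-element of $S_6$ lies in
only one.
\end{proof}

Let $q=p^k$ and $L=L_k$. An element of $L\wr S_m$ is called \emph{full} if all
its cycle products are $q$-cycles. It then has cycle type $q\mu$, where $\mu$ is
the cycle type of its image in $S_m$.

\begin{lemma}\label{lem:full}
Let $x\in\Sigma$ and $k\geq1$, with $k\geq2$ in the exceptional case. The
component $y$ of $x$ in $L_k\wr S_{n_k}$ is full.
\end{lemma}

\begin{proof}
Suppose that an orbit $O$ of length $q$ returns to itself after $l$ steps under
$y$. Then $l\leq n_k<p$, so the $p$-part of $y^l|_O$ is a $q$-cycle. A $q$-cycle
generates its own centralizer in $S_q$. Hence $y^l|_O$ is this cycle.
\end{proof}

\subsection{Elementary characters}

Put $P=P_k$ and $e=(q-1)/2$. The $q$-cycles in $L$ are conjugate in $L$, by the
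first paragraph of the proof of Lemma~\ref{lem:generic}. Fix one of them, say
$u$.

We recall the description in \cite[\S3.2]{BN26}. We have
$L/P'\simeq(\F_p\rtimes\F_p^\times)^k$, and $\varepsilon$ restricts to the
quadratic character of each factor. The group $\F_p\rtimes\F_p^\times$ has $p-1$
linear characters and one further irreducible character $\Phi$. So
$\Irr(L/P')$ has $q$ elements, and only $\Phi^{\boxtimes k}$ is fixed by
$\varepsilon$. Moreover $\widetilde L/P'$ has a linear spin character $\Lambda$.

Number the irreducible characters of $L/P'$ as $\phi_j$, for $-e\leq j\leq e$, so
that $\phi_{-j}=\varepsilon\phi_j$. Thus $\phi_0=\Phi^{\boxtimes k}$. On a
nontrivial translation, $\Phi$ takes the value $-1$ and its difference character
is a quadratic Gauss sum. Therefore
\begin{equation}\label{eq:elem}
\phi_j(u)=(-1)^{a_j}\quad\text{with }a_j=a_{-j}\in\{0,1\},\qquad
|\Delta_{\phi_0}(u)|=\sqrt q .
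\end{equation}

The spin labels of $L$ trivial on $P'$ are $\{\Lambda\phi_0\}$ and the pairs
$\{\Lambda\phi_j,\Lambda\phi_{-j}\}$ for $1\leq j\leq e$. Let
$\cA_0,\cA_1,\dots,\cA_e$ be the corresponding factors of $\cY_L$. Since $q$ is
odd, $\cA_0$ has type $1$ and the others have type $0$. The traces of $u$ are
real, because $u$ is conjugate to its inverse. So \eqref{eq:dict} and
\eqref{eq:elem} give
\begin{equation}\label{eq:elemspin}
\tr_{\cA_j}(u)=\pm2\ \ (j\geq1),\qquad \tr_{\cA_0}(u)=\pm\sqrt2,\qquad
|\str_{\cA_0}(uc_u)|=\sqrt{2q}.
\end{equation}

\subsection{Homogeneous factors}

The parametrization below is that of \cite{MiO,BN26}. What we need in addition is
the values.

\begin{proposition}\label{prop:local}
The labels of $L\wr S_m$ which are trivial on $(P')^m$ can be indexed as
$\varphi_\bk$, for $\bk\in\cQ_m$, with the following properties.
\begin{enumerate}
\item[(i)] In the ordinary case $\varepsilon\varphi_\bk=\varphi_{\bk'}$. In the
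spin case $\cA_{\varphi_\bk}$ has type $\ell(\kappa^0)$ modulo $2$.
\item[(ii)] There is a sign $\eta_\bk$ such that, for every full element $y$ of
cycle type $q\mu$,
\[
X_{\varphi_\bk}(y)=\eta_\bk Z_\bk(\mu),\qquad Y_{\varphi_\bk}(y)=W_\bk(\mu).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be the image of $y$ in $S_m$. After conjugation, we may assume that
the base component of $y$ has one entry $u$ on each cycle of $\sigma$, and that
its other entries are $1$.

\emph{The ordinary case.} Put $m_j=|\kappa^j|$. Let $\hat\phi_j$ be the character
of $L\wr S_{m_j}$ afforded by the $m_j$-th tensor power of $\phi_j$. Define
$\varphi_\bk$ to be the character induced from
\[
\boxtimes_j\bigl(\hat\phi_j\cdot\chi_{\kappa^j}\sgn^{a_j}\bigr)
\in\Irr\Bigl(\prod_jL\wr S_{m_j}\Bigr).
\]
By Clifford theory, this lists each of the required characters once. Since $q$ is
odd, $\varepsilon$ restricts to $\sgn$ on the top group $S_m$, and (i) follows.
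On a full element of type $q\mu^j$, the $j$-th factor takes the value
\[
(-1)^{a_j\ell(\mu^j)}\sgn(\mu^j)^{a_j}\chi_{\kappa^j}(\mu^j)
=(-1)^{a_jm_j}\chi_{\kappa^j}(\mu^j).
\]
This gives the formula for $X$.

For $Y$, we may assume that $\bk=\bk'$. Let $\rho$ afford $\varphi_\bk$, with
associator $J$. If $\sigma$ has a cycle of even length, the corresponding cycle
of $y$ is an odd element of $L\wr S_m$ commuting with $y$. Then
$\tr(J\rho(y))=0$, and also $W_\bk(\mu)=0$. So assume that $y$ has odd order. The
operator $J\rho(y)$ maps the $\theta$-isotypic component for the base group $L^m$
to the $\varepsilon\,{}^y\theta$-isotypic component. If its trace is nonzero,
then ${}^y\theta=\varepsilon\theta$ for some constituent $\theta$. As $y$ has odd
order, $\theta=\varepsilon\theta$, which means that $\bk$ is central. In that
case $J$ is the tensor product of $m$ associators of $\phi_0$ and one associator
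of $\chi_{\kappa^0}$. All cycles of $\sigma$ have odd length, so
\[
\tr(J\rho(y))=\pm\Delta_{\phi_0}(u)^{\ell(\mu)}\Delta_{\kappa^0}(\sigma).
\]
By \eqref{eq:elem}, the modulus of this number is $W_\bk(\mu)$.

\emph{The spin case.} We have $\cY_{L\wr S_m}=\cY_L^{\otimes m}\rtimes S_m$, and
the labels in question are the graded simple factors of
$(\prod_j\cA_j)^{\otimes m}\rtimes S_m$. This superalgebra is the product, over
all $(m_0,\dots,m_e)$ with sum $m$, of matrix algebras with even matrix units
over
\[
\bigotimes_j\bigl(\cA_j^{\otimes m_j}\rtimes S_{m_j}\bigr).
\]
The rows are indexed by the ordered partitions of $\{1,\dots,m\}$ into sets of
sizes $m_j$. Both $\tr$ and $\str$ are sums over the diagonal entries. For $y$
and $yc_y$, the nonzero diagonal entries correspond to distributions of the
cycles of $\sigma$ among these sets. By \eqref{eq:product}, it is enough to
consider one homogeneous factor $\cA_j^{\otimes m}\rtimes S_m$. When computing
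$X$, we may assume that all parts of $\mu$ are odd.

Let $j\geq1$, and write $\cA_j=\End(U)$. The graded simple factors have type $0$.
Their modules are the tensor products of $U^{\otimes m}$ with the Specht modules
$S^\kappa$, for $\kappa\vdash m$. On $U^{\otimes m}$, each cycle of $\sigma$
contributes the trace or the supertrace of its cycle product. For $\tr(y)$, a
cycle of odd length contributes $\tr_U(u)=\pm2$. Since
$\ell(\mu)\equiv m\pmod 2$, we obtain
$\tr(y)=\pm2^{\ell(\mu)}\chi_\kappa(\mu)$, with a sign independent of $\mu$. The
cycle products of $yc_y$ are odd operators on $U$. Hence $\str(yc_y)=0$ if $m>0$.

Let $j=0$, and write $\cA_0=M_a(\C)\otimes\Cl_1$. Then
\[
\cA_0^{\otimes m}\rtimes S_m\simeq M_a(\C)^{\otimes m}\otimes\cY_{S_m},
\]
where $S_m$ acts by place permutations in the first factor. So the graded simple
factors are indexed by the bar partitions $\kappa$ of $m$, and have type
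$\ell(\kappa)$. By \eqref{eq:elemspin}, the images of $u$ and $uc_u$ in $\cA_0$
are $u'\otimes1$ and $u''\otimes c_1$, with $\tr u'=\pm1$ and
$|\tr u''|=\sqrt q$. It follows that
\[
\tr(y)=(\tr u')^{\ell(\mu)}X_\kappa(\mu),\qquad
|\str(yc_y)|=q^{\ell(\mu)/2}\,|\str_{\cA_\kappa}(\sigma c_\sigma)|.
\]
In the first formula the sign is again independent of $\mu$. Since
$\ell(y)=\ell(\sigma)$, the second formula and \eqref{eq:dict} give
$Y(y)=q^{\ell(\mu)/2}Y_\kappa(\mu)$. Collecting the homogeneous factors proves
(i) and (ii).
\end{proof}

\section{Induced characters of the normalizer}\label{sec:induced}

In this section $G$ is any of the four groups in Theorem~\ref{thm:main}, the
group $D\neq1$ is as in \S\ref{subsec:normalizer}, and $N=N_G(D)$. For $H\leq N$,
let $\Sigma_H$ be the set of elements of $H$ whose image lies in $\Sigma$. We
have $N=D\rtimes E$, where $E$ consists of the elements of $G$ with image in
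$\overline E$.

Since $\oN$ contains an odd permutation, $\cS$ is the set of subgroups of $D$
which lie in another $S_n$-conjugate of $D$. In particular, a subgroup of $D$
belongs to $\cS$ as soon as it is normalized by an element of
$S_n\setminus\oN$. By Lemma~\ref{lem:generic}, the elements of $\cI(H)$ vanish on
$\Sigma_H$.

\subsection{Two families of subgroups in $\cS$}

For $h\geq0$, let $D_{\leq h}$ consist of the elements of $D$ for which $f_j=0$,
on every orbit, for all $j>h$. This is a normal subgroup of $N$. For
$M\subseteq I$, let $D^M$ consist of the elements for which $f_h=0$ on $O$
whenever $(O,h)$ belongs to $M$, or is one of two pairs merged into an index in
$M$. This is a subgroup of $D$. It is normalized by the stabilizer of $M$ in $E$,
and its image in $V$ is $V_0\oplus\bigoplus_{i\notin M}V_i$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(i)] If $\mu$ is a linear character of $D_{\leq h}$ which is not
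$D$-invariant, then its stabilizer $D_\mu$ belongs to $\cS$.
\item[(ii)] If $M\neq\emptyset$, then $D^M\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O=\F_p^\beta$ be an orbit, let $1\leq h<\beta$, and let $A$ be a nonempty
proper subset of $\F_p^{\beta-h}$. Define $t_A\in S_n$ to replace $x_1$ by $-x_1$
at the points of $O$ with $(x_{h+1},\dots,x_\beta)\in A$, and to fix all other
points. Elements of $L_\beta$ multiply $x_1$ by a constant, so $t_A\notin\oN$.

(i) We have $D=D_{\leq h}\rtimes T$, where $T$ is defined by $f_j=0$ for all
$j\leq h$. On an orbit $O$ of length $p^\beta>p^h$, the group $D_{\leq h}$ is a
direct product of copies of $P_h$ indexed by $\F_p^{\beta-h}$, and $T$ permutes
these copies transitively. As $\mu$ is not invariant, its components on these
copies are not all equal, for some $O$. Let $A$ be the set of indices at which
one chosen component occurs. Then $t_A$ normalizes $D_{\leq h}$, and it commutes
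with $T_\mu$ because $T_\mu$ stabilizes $A$. So $t_A$ normalizes
$D_\mu=D_{\leq h}T_\mu$.

(ii) We may assume that $M=\{i\}$. If $i$ is the merged index, $D^M$ fixes two
orbits of length $3$ pointwise. A transposition joining them centralizes $D^M$
and is not in $\oN$. Now let $i=(O,h)$ with $|O|=p^\beta$.

If $h<\beta$, then $D^M$ preserves the coordinate $x_h$ on $O$. So it also lies
in the conjugate of $D$ obtained by moving $x_h$ to the last place in the
ordering of the coordinates. This conjugate differs from $D$, since it contains
the map which adds $x_h$ to $x_\beta$.

If $h=\beta\geq2$, then $D^M$ induces $P_{\beta-1}^p$ on $O$. It is normalized by
$t_A$ for $A=\{0\}\subset\F_p$.

If $h=\beta=1$, then $D^M$ fixes $O$ pointwise. We are not in the exceptional
case, so $p\geq5$ or $r\geq1$. Take a transposition within $O$ if $p\geq5$, and
one joining $O$ to a fixed point of $D$ if $r\geq1$. It centralizes $D^M$ and is
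not in $\oN$.
\end{proof}

\subsection{Subgroups with normal Sylow subgroup $D$}

\begin{proposition}\label{prop:normal}
Let $D\leq H\leq N$ with $p\nmid|H:D|$.
\begin{enumerate}
\item[(i)] An irreducible character of $H$ which lies over a nonlinear character
of $D$ belongs to $\cI(H)$.
\item[(ii)] A virtual character of $H$ which vanishes on $\Sigma_H$ belongs to
$\cI(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\theta\in\Irr(H)$ lie over a nonlinear $\xi\in\Irr(D)$. Choose $h$
minimal such that $D_{\leq h}$ does not act by scalars in $\xi$. The group
$D_{\leq h}$ is generated by $D_{\leq h-1}$ and an abelian subgroup, so its image
under $\xi$ is abelian. Hence $\xi$ lies over a linear character $\mu$ of
$D_{\leq h}$, which is not $D$-invariant. By Clifford theory, $\theta$ is induced
from $H_\mu$. The Sylow $p$-subgroup of $H_\mu$ is $D_\mu$, which belongs to
$\cS$ by Lemma~\ref{lem:S}(i).

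(ii) Write $H=D\rtimes F$ with $F=H\cap E$. For a linear character $\xi$ of $D$,
let $M(\xi)$ be the set of $i\in I$ such that $\xi$ is trivial on $V_i$. Call
$\xi$ \emph{regular} if $M(\xi)=\emptyset$. Let $\mathcal R$ be the group
generated by the irreducible characters of $H$ lying over regular characters.

\emph{Step 1. Every $\theta\in\Irr(H)$ belongs to $\cI(H)+\mathcal R$.} By (i), we
may assume that $\theta$ lies over a linear character $\xi$. We use induction on
the size of $M=M(\xi)$, the case $M=\emptyset$ being trivial. Write
$\theta=\Ind_{H_\xi}^H\varphi$, with $\varphi$ over $\xi$. The group $F_\xi$
stabilizes $M$, so $K=D^MF_\xi$ is a subgroup of $H_\xi=DF_\xi$. Put
$\alpha=\Ind_K^{H_\xi}1-1$. Then
\[
\Ind_K^H\Res_K\varphi=\theta+\Ind_{H_\xi}^H(\varphi\alpha),
\]
and the left side belongs to $\cI(H)$ by Lemma~\ref{lem:S}(ii). The restriction
of $\alpha$ to $D$ is $\Ind_{D^M}^D1-1$. So the constituents of $\varphi\alpha$
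on $D$ have the form $\xi\zeta$, where $\zeta$ is either nonlinear, or linear,
nontrivial and trivial on $D^M$. In the second case $M(\xi\zeta)$ is a proper
subset of $M$. Thus (i) and the inductive hypothesis apply to all constituents of
$\Ind_{H_\xi}^H(\varphi\alpha)$.

\emph{Step 2. If $\psi\in\mathcal R$ vanishes on $\Sigma_H$, then $\psi=0$.}
Every element of $H$ is conjugate to some $su$ with $s\in F$ and $u\in C_D(s)$.
Fix $s$. By coprime action, $C_D(s)$ maps onto $C_V(s)$. The value $\psi(su)$
depends only on the image $v$ of $u$ in $C_V(s)$, and we denote it by $f(v)$.
Computing the trace on the $D$-isotypic components, we see that $f$ is a linear
combination of restrictions of $s$-invariant regular characters.

For an orbit $o$ of $s$ on $I$, let $C_o$ be the fixed space of $s$ on
$\bigoplus_{i\in o}V_i$. Then $C_V(s)=C_{V_0}(s)\oplus\bigoplus_oC_o$. An
$s$-invariant character is trivial on $[V,s]$. So an $s$-invariant regular
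character is nontrivial on every $C_o$. Consequently $f$ sums to zero over every
coset of every $C_o$.

A nonzero vector of $C_o$ has a nonzero component in each $V_i$ with $i\in o$. So
if all components of $v$ in the spaces $C_o$ are nonzero, then $su\in\Sigma_H$
and $f(v)=0$. If the component of $v$ in some $C_o$ is zero, then
$f(v)=-\sum_{0\neq c\in C_o}f(v+c)$. Induction on the number of zero components
gives $f=0$.

Finally, let $\psi$ be any virtual character which vanishes on $\Sigma_H$. By
Step 1, we have $\psi=\psi_1+\psi_2$ with $\psi_1\in\cI(H)$ and
$\psi_2\in\mathcal R$. Then $\psi_2$ vanishes on $\Sigma_H$, and so it is zero by
Step 2.
\end{proof}

\subsection{The vanishing criterion}

\begin{proposition}\label{prop:crit}
Let $\psi$ be a virtual character of $N$ which vanishes on $\Sigma_N$ and at
every element whose $p$-part is not in $D$. Then $\psi\in\cI(N)$.
\end{proposition}

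\begin{proof}
Apply Brauer's induction theorem to $N/D\simeq E$. It gives
$1_N=\sum_j\Ind_{DE_j}^N\alpha_j$, where the $E_j\leq E$ are nilpotent and the
$\alpha_j$ are virtual characters. Write $E_j=Q_j\times F_j$, with $Q_j$ a
$p$-group and $F_j$ a $p'$-group. The groups $\Theta_\beta\wr S_{n_\beta}$ have
order prime to $p$, so $Q_j$ maps into $S_r$ and centralizes $D$. Hence
$DE_j=Q_j\times H_j$, where $H_j=DF_j$.

The virtual character $\psi_j=\alpha_j\Res_{DE_j}\psi$ vanishes outside $H_j$.
Its $Q_j$-invariant part is therefore
$\psi_j^0=|Q_j|^{-1}\Res_{H_j}\psi_j$. So $\psi_j^0$ is a virtual character of
$H_j$, and it induces to $\psi_j$. It vanishes on $\Sigma_{H_j}$, so it lies in
$\cI(H_j)$ by Proposition~\ref{prop:normal}(ii). We conclude that
$\psi=\sum_j\Ind_{H_j}^N\psi_j^0\in\cI(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $D=1$, then $\cS$ is empty and there is nothing to prove. Let $D\neq1$. The
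condition is necessary by the formula for induced characters, because $\cS$ is
stable under $N$. Neither a generic element nor a $p$-element outside $D$ lies in
a member of $\cS$. So the condition is sufficient by
Proposition~\ref{prop:crit}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Keep $n=r+pw$, and now allow $w=0$. Let $\mathcal L$ be the set of labels of
$S_n$ of $p$-weight $w$, and let $\mathcal L_0$ be the subset of those of height
zero. Let $\mathcal M_0$ be the set of labels of $\oN$ which are trivial on $D'$
and whose component on $S_r$ is a $p$-core.

\begin{proposition}\label{prop:match}
There are a bijection $\lambda\mapsto\psi_\lambda$ from $\mathcal L_0$ onto
$\mathcal M_0$, and signs $\epsilon_\lambda$, with the following properties.
\begin{enumerate}
\item[(i)] The component of $\psi_\lambda$ on $S_r$ is the $p$-core of $\lambda$.
In the ordinary case $\psi_{\lambda'}=\varepsilon\psi_\lambda$, and in the spin
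case $\tau_{\psi_\lambda}=\tau_\lambda$.
\item[(ii)] On $\Sigma$ we have $X_\lambda=\epsilon_\lambda X_{\psi_\lambda}$ and
$Y_\lambda=Y_{\psi_\lambda}$.
\end{enumerate}
If $\lambda\in\mathcal L\setminus\mathcal L_0$, then $X_\lambda$ and $Y_\lambda$
vanish on $\Sigma$.
\end{proposition}

\begin{proof}
We use induction on $w$. If $w=0$, or if $p=n=3$, then $\oN=S_n$ and we take the
identity map.

\emph{The case $p=3$, $n=6$, $r=0$.} Here $\oN=S_3\wr S_2$ and
$\mathcal L=\mathcal L_0$. The set $\Sigma$ consists of the elements of $\oN$ of
cycle types $(3,1^3)$, $(3,2,1)$, $(3^2)$ and $(6)$. In the ordinary case, let
$t$ be the sign character of the top group $S_2$. The table lists the common
values of $\chi_\lambda$ and $\epsilon_\lambda\psi_\lambda$.
\[
\begin{array}{c|c|rrrr}
\lambda&\epsilon_\lambda\psi_\lambda&(3,1^3)&(3,2,1)&(3^2)&(6)\\ \hline
(6)&1&1&1&1&1\\
(5,1)&-t\hat\Phi&2&0&-1&-1\\
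(4,1^2)&t\varepsilon&1&-1&1&1\\
(3^2)&-\Ind(\Phi\boxtimes1)&-1&1&2&0\\
(3,2,1)&-\Ind(1\boxtimes\varepsilon)&-2&0&-2&0
\end{array}
\]
The four remaining characters are obtained by multiplying by $\varepsilon$. Only
the last row is self-associate. Its global difference character is supported on
the type $(5,1)$. Its local constituents are linear characters trivial on $D$,
and the even elements of $\Sigma$ lie in $D$. So both functions $Y$ vanish on
$\Sigma$.

In the spin case, $\cA_0$ and $\cA_1$ correspond to the labels $(3)$ and $(2,1)$
of $S_3$. On the types $(1^3)$ and $(3)$, the function $X_{(3)}$ takes the values
$4\sqrt2$ and $\sqrt2$, and $X_{(2,1)}$ takes the values $4$ and $-2$. The rule
\eqref{eq:Morris} and the models in the proof of Proposition~\ref{prop:local}
give the following values of $X_\lambda=\epsilon_\lambda X_{\varphi_\bk}$.
\[
\begin{array}{c|c|r|rr}
\lambda&\bk&\epsilon_\lambda&(3,1^3)&(3^2)\\ \hline
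(6)&((2),\emptyset)&1&8\sqrt2&2\sqrt2\\
(3,2,1)&((1),(1))&1&-4\sqrt2&-4\sqrt2\\
(5,1)&(\emptyset,(2))&-1&8&-4\\
(4,2)&(\emptyset,(1^2))&1&-8&4
\end{array}
\]
We put $\psi_\lambda=\varphi_\bk$. The types agree, since
$\ell(\lambda)\equiv\ell(\kappa^0)\pmod2$ in each row. On full elements, the
functions $Y$ agree by \eqref{eq:FS} and Proposition~\ref{prop:local}. Every
other element of $\Sigma$ is conjugate to some $(u,y)\in S_3\times S_3$, with $u$
a $3$-cycle and $y^2=1$. There the local $Y$ vanishes in the first row, because
the form $\str$ of $\cY_{S_2}$ vanishes on $\Cl_2$. It vanishes in the last two
rows, because $Y_{(2,1)}(u)=0$. In the second row it equals
$Y_{(3)}(u)Y_{(2,1)}(y)$, which is $\sqrt6$ if $y\neq1$ and $0$ if $y=1$. This
agrees with \eqref{eq:FS}.

\emph{The inductive step.} In all other cases, let $k$, $q$ and $m$ be as in
Lemma~\ref{lem:height}. In the exceptional case we now have $k\geq2$. Let
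$\oN^-$ and $\Sigma^-$ be the objects attached to $n-qm$, with the same $r$. Then
\[
\oN=\oN^-\times(L_k\wr S_m).
\]
By Lemma~\ref{lem:full}, an element of $\Sigma$ has the form $x=(x^-,y)$ with
$x^-\in\Sigma^-$ and $y$ full. So its cycle type is $q\mu\cup\nu$, where
$\mu\vdash m$ and $\nu$ is the type of $x^-$. The $p$-part of $x^-$ has order
less than $q$, so no part of $\nu$ is divisible by $q$.

Every label of $S_{n-qm}$ with $p$-core of size $r$ is a $q$-core. By
Lemma~\ref{lem:height}, the map $\lambda\mapsto(\lambda^-,\bk)$ is therefore a
bijection from $\mathcal L_0$ onto the set of pairs with $\lambda^-$ such a label
of height zero and $\bk\in\cQ_m$. Let $\psi_\lambda$ be the product of
$\psi_{\lambda^-}$ and $\varphi_\bk$. This defines a bijection onto
$\mathcal M_0$. Property (i) follows from Proposition~\ref{prop:local}(i) and
\eqref{eq:length}. By Lemma~\ref{lem:global}, the inductive hypothesis and
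Proposition~\ref{prop:local}(ii),
\begin{align*}
X_\lambda(x)&=\delta_\lambda Z_\bk(\mu)X_{\lambda^-}(x^-)
=\delta_\lambda\eta_\bk\epsilon_{\lambda^-}X_{\psi_\lambda}(x),\\
Y_\lambda(x)&=W_\bk(\mu)Y_{\lambda^-}(x^-)=Y_{\psi_\lambda}(x).
\end{align*}
This proves (ii). If $\lambda$ has positive height, then either its $q$-weight is
less than $m$, or $\lambda^-$ has positive height. In both cases
Lemma~\ref{lem:global} and the inductive hypothesis give
$X_\lambda(x)=Y_\lambda(x)=0$.
\end{proof}

We now return to irreducible characters.

\begin{theorem}\label{thm:values}
Let $G$ and $B$ be as in Theorem~\ref{thm:main}, with $D\neq1$. There are a
bijection $\Omega:\Irr_0(B)\to\Irr_0(b)$ and signs $\epsilon_\chi$ such that
\[
\chi(x)=\epsilon_\chi\,\Omega(\chi)(x)\qquad\text{for all }x\in\Sigma_N .
\]
The characters of positive height in $B$ vanish on $\Sigma_N$.
\end{theorem}

\begin{proof}
The non-spin blocks of the double covers are inflated from $S_n$ and $A_n$. So we
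may place ourselves in the ordinary case or in the spin case. Let
$\lambda\in\mathcal L_0$, and put $\psi=\psi_\lambda$.

We first show that $\chi_\lambda(\tilde h)=\epsilon_\lambda\chi_\psi(\tilde h)$
for $h\in\Sigma$. This is Proposition~\ref{prop:match} in the ordinary case. In
the spin case it follows from \eqref{eq:dict} if all cycles of $h$ have odd
length. If $h$ is an odd permutation, both sides vanish, being invariant under
multiplication by $\varepsilon$. If $h$ is even and has a cycle $g$ of even
length, then $g\in\oN$ by Lemma~\ref{lem:generic}. Since $\tilde g$ conjugates
$\tilde h$ to $z\tilde h$, both sides vanish again.

Next we compare the difference characters. They have the same modulus on the
lifts of $\Sigma$. If they do not vanish there, then by \eqref{eq:FS} both are
supported on the lifts of the elements of $\Sigma$ of cycle type
$\lambda^\dagger$. By Lemma~\ref{lem:generic}, these elements form a single
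conjugacy class of $\oN$. The functions $\Delta_\lambda$ and $\Delta_\psi$
transform in the same way under conjugation and under multiplication by $z$. So
their ratio on this support is a constant of modulus $1$. The support is closed
under inversion, and $\Delta(x^{-1})=\overline{\Delta(x)}$ for both functions.
Hence the constant is real. As $\Delta_\psi$ is only defined up to sign, we may
arrange that $\Delta_\lambda=\epsilon_\lambda\Delta_\psi$ on the lifts of
$\Sigma$.

The irreducible characters of $G$ attached to $\lambda$ are obtained by
restricting the functions in the following table.
\[
\begin{array}{l|c|c}
&G=S_n\text{ or }\tS_n&G=A_n\text{ or }\tA_n\\ \hline
\text{one character fixed by }\varepsilon
 &\chi_\lambda&\frac12(\chi_\lambda\pm\Delta_\lambda)\\[2pt]
\text{a pair of spin characters}
 &\frac12(\chi_\lambda\pm\Delta_\lambda)&\frac12\chi_\lambda\\[2pt]
\text{ordinary, with }\lambda\neq\lambda'
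 &\chi_\lambda&\chi_\lambda
\end{array}
\]
In the last entry, $\lambda$ and $\lambda'$ give the same character. By
Proposition~\ref{prop:match}(i), the label $\psi$ falls in the same row as
$\lambda$, so the same expressions give the irreducible characters of $N$
attached to $\psi$. Match equal expressions. In view of
\S\ref{subsec:normalizer}, this defines the required bijection. If $\lambda$ has
positive height, the same argument shows that $\chi_\lambda$ and $\Delta_\lambda$
vanish on the lifts of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D=1$, then $N=G$ and there is nothing to prove. Let $D\neq1$, and take
$\Omega$ and the signs from Theorem~\ref{thm:values}. For $\chi\in\Irr(B)$, put
\[
\theta_\chi=
\begin{cases}
\Res^G_N\chi-\epsilon_\chi\Omega(\chi)&\text{if $\chi$ has height zero,}\\
\Res^G_N\chi&\text{otherwise.}
\end{cases}
\]
Then $\theta_\chi$ vanishes on $\Sigma_N$, which is a union of $p$-sections of
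$N$. We use two consequences of Brauer's second main theorem
\cite[Chapter 5]{Na}. If a class function vanishes on a $p$-section, so does each
of its block components. A character vanishes at every element whose $p$-part
lies in no defect group of its block.

Let $b'$ be any block of $N$ with defect group $D$. By these two facts,
$\pr_{b'}\theta_\chi$ satisfies the hypotheses of Proposition~\ref{prop:crit}, so
it belongs to $\cI(N)$. Taking $b'=b$, or summing over all $b'$, we obtain (i)
and the first assertion of (ii), for both projections.

Finally, let $\psi\in\Irr(b)$ have positive height. Its constituents on $D$ are
nonlinear. For $x\in\Sigma_N$, Proposition~\ref{prop:normal}(i) applied to
$H=D\langle x\rangle$ shows that $\Res_H\psi\in\cI(H)$, and hence $\psi(x)=0$.
Since $\psi$ also vanishes at the elements whose $p$-part is not in $D$,
Proposition~\ref{prop:crit} gives $\psi\in\cI(N)$.
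\end{proof}

\end{document}
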